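\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathsf e}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[ML Estimation on General Hypergraphs]{Maximum Likelihood Estimates in $p$-Spin Ising Models on General Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

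\begin{document}

\begin{abstract}
We study the maximum likelihood (ML) estimates of the inverse temperature and the magnetic field from one sample of a $p$-spin Ising model. Their limit laws on the complete hypergraph were found by Mukherjee, Son and Bhattacharya. We treat weighted hypergraphs with bounded degrees and small codegrees. Whenever the mean-field variational problem has a stable maximizer, the estimates are asymptotically normal, with a Berry--Esseen bound of order $N^{-1/2}$. No expansion, regularity, sign or high-temperature condition is imposed, and the codegrees need not decrease with $N$. For even $p$, it follows that the Curie--Weiss limit law of the field estimate holds on all regular hypergraphs with vanishing codegrees exactly at the $p$-regular points. We also obtain mixture limits and $N^{3/4}$ limits for general interactions. The main tool is a zero-freeness theorem for the partition function, which we prove by a maximum principle.
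\end{abstract}

\maketitle

\section{Introduction}

Ising models with interactions of order $p$ describe binary data whose dependence is carried by groups of $p$ individuals. Such a system is usually observed once, so its parameters have to be estimated from a single configuration. We consider the model
\begin{equation}\label{model}
\PP_{\beta,h}(\sigma)\propto e^{\beta T(\sigma)+hS(\sigma)},\qquad
T(\sigma)=\sum_{1\le|B|\le p}T_B\prod_{i\in B}\sigma_i,\qquad S(\sigma)=\sum_{i=1}^N\sigma_i,
\end{equation}
on $\{-1,1\}^N$, where the real weights $T_B$ are known. We write $\hat h$ for the ML estimate of $h$ when $\beta$ is known, and $\hat\beta$ for that of $\beta$ when $h$ is known. Both take values in $[-\infty,\infty]$.

The choice $T=N\bar\sigma^p$, with $\bar\sigma=S/N$, is the $p$-spin Curie--Weiss model. For this model, Mukherjee, Son and Bhattacharya \cite{MSB} found the limit laws of $\hat h$ and $\hat\beta$ for $p\ge3$, following the work of Comets and Gidas \cite{CG} for $p=2$. The limits are Gaussian at regular points, are mixtures on a critical curve, and are non-Gaussian at rate $N^{3/4}$ at special points. The proofs use the explicit law of $\bar\sigma$, and \cite{MSB} points to the unknown partition function as the obstacle on other networks. We overcome this obstacle for hypergraphs with small codegrees.

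\begin{itemize}
\item Suppose that the mean-field problem has a stable maximizer. Then the ML estimates are asymptotically normal with the inverse Fisher information as variance, and the error is $O(N^{-1/2})$ (Theorem \ref{thm:stable}). The hypergraph may be irregular, disconnected or of large bounded degree. Metastable states are allowed.

\item The Gaussian limits of \cite{MSB} at regular points hold on every regular hypergraph with vanishing codegrees, however slowly the degree grows, provided that $p$ is even or $h>0$ (Theorem \ref{thm:regular}). No universal law exists at critical or special points. Superefficiency at special points is universal, but its rate is not (Theorem \ref{thm:sharp}).

\item The mixture limits and the $N^{3/4}$ limits extend to general interactions, under a stability condition that ignores the direction of the magnetization (Theorem \ref{thm:singular}).
\end{itemize}

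\subsection{Related Work}
Can and R\"ollin \cite{CR} extended \cite{MSB} to other Hamiltonians that depend only on $\bar\sigma$. Berry--Esseen bounds for the magnetization and the pseudolikelihood estimate in the $p$-spin Curie--Weiss model are proved in \cite{MLB}. For $p=2$, the ML estimate has been studied on dense regular graphs with a spectral gap \cite{XM} and on inhomogeneous random graphs \cite{MBCB}. Also for $p=2$, the magnetization has the Curie--Weiss fluctuations on regular graphs of degree $\gg\sqrt N$, and no gap is needed in the uniqueness region \cite{DM}. Irregular pair interactions at high temperature are treated in \cite{LDM}. For general higher-order interactions, there are laws of large numbers \cite{BDM}, and results on the consistency \cite{MSW} and the limit law \cite{Deb} of pseudolikelihood estimates. We know of no earlier limit law for ML estimates at this level of generality.

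Zero-free regions for multi-spin interactions are known under smallness conditions \cite{Bar} and under conditions of Lee--Yang type \cite{LSS}. On lattices they come from Pirogov--Sinai theory \cite{BBCK}, which also applies near the mean-field limit \cite{LMP}. Our proof uses no contours. It borrows the doubling of variables from the theory of viscosity solutions \cite{CIL}, and it uses identities of Kirkwood--Salsburg type. The real-variable estimates use conditional centering as in \cite{Cha}, and a sampling argument as in \cite{KT}; see \cite{BM,Aus} for related mean-field approximations. The passage from analyticity to a central limit theorem is classical \cite{Bryc}, and so is the Gaussian convolution in Section \ref{sec:pfsingular} \cite{EN}.

\subsection{Organization}
Section \ref{sec:main} states the results. Section \ref{sec:proofs} deduces them from the zero-freeness theorem, and Section \ref{sec:ci} discusses confidence intervals. The appendices prove the mean-field estimates and the zero-freeness theorem.

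\section{Main Results}\label{sec:main}

\subsection{Preparations}
Fix $p\ge2$. Hamiltonians are multilinear polynomials $G(z)=\sum_{|B|\le p}G_Bz_B$, where $z_B=\prod_{i\in B}z_i$. The maximal degree and codegree of $G$ are
\[
\|G\|=\max_i\sum_{B\ni i}|G_B|,\qquad \Delta(G)=\max_{i\ne j}\sum_{B\ni i,j}|G_B|.
\]
Let $I(z)=\frac12\{(1+z)\log(1+z)+(1-z)\log(1-z)\}$. The partition function and the mean-field functional of a Hamiltonian $\cH$ are
\[
Z(\cH)=2^{-N}\sum_\sigma e^{\cH(\sigma)},\qquad \Phi(z)=\Phi_\cH(z)=\cH(z)-\sum_iI(z_i),\quad z\in[-1,1]^N.
\]
For a matrix $M$, we write $\|M\|_\infty$ for the largest absolute row sum and $M_V$ for the principal submatrix indexed by $V$.

Recall the classification in \cite{MSB}, which is based on $H(m)=\beta m^p+hm-I(m)$ for $\beta\ge0$. The point $(\beta,h)$ is \emph{$p$-critical} if $H$ has several global maximizers. If the maximizer $m_*$ is unique, the point is \emph{$p$-regular} when $H''(m_*)<0$ and \emph{$p$-special} when $H''(m_*)=0$. The next definition extends regularity to general Hamiltonians.

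\begin{defn}\label{def:stable}
Let $c\in(0,1)$ and $\delta>0$. A real Hamiltonian $\cH$ is \emph{$(c,\delta)$-stable} at $x\in[-1+c,1-c]^N$ if $\|\cH\|\le1/c$, $\Delta(\cH)\le\delta$, $\|\nabla\Phi(x)\|_\infty\le\delta$, and
\begin{enumerate}
\item[(S1)] $\Phi(z)\le\Phi(x)+\nabla\Phi(x)\cdot(z-x)-c\|z-x\|_2^2$ for all $z\in[-1,1]^N$;
\item[(S2)] $\|(\nabla^2\Phi(x)_V)^{-1}\|_\infty\le1/c$ for all $V\subseteq[N]$.
\end{enumerate}
We then put $\chi=(-\nabla^2\Phi(x))^{-1}$.
\end{defn}

\begin{remark}\label{rem:S2}
Condition (S2) involves only the Hessian at $x$. After decreasing $c$, it holds in each of two cases. The first is $\max_i(1-x_i^2)\sum_j|\partial_{ij}\cH(x)|\le1-c$, by a Neumann series. The second is $\Delta(\cH)=O(1/N)$ together with (S1). Indeed, if $\nabla^2\Phi(x)_Vy=u$, then (S1) gives $\|y\|_2\le\|u\|_2/2c$, and so $|y_i|\le|u_i|+C\|y\|_2/\sqrt N\le C\|u\|_\infty$.

In particular, the Curie--Weiss model is $(c,O(1/N))$-stable at $m_*\one$ at every $p$-regular point. Here (S1) follows from $\sum_iI(z_i)\ge NI(\bar z)+\frac12\|z-\bar z\one\|_2^2$.
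\end{remark}

\subsection{ML Estimates at Stable Points}
Below, $(\theta,G)$ stands for $(h,S)$ or $(\beta,T)$. The Fisher information of $\theta$ is $\cI=\Var_{\beta,h}(G)$.

\begin{thm}[Stable points]\label{thm:stable}
There are $\delta_1,C>0$ and a function $\omega$ with $\omega(0+)=0$, depending only on $p$ and $c$, with the following property. Suppose that $\|T\|\le1/c$, $\Delta(T)\le\delta\le\delta_1$, and that $\beta T+hS$ is $(c,\delta)$-stable at $x$.
\begin{enumerate}
\item Let $\theta=h$, or let $\theta=\beta$ and $\|\nabla T(x)\|_2^2\ge cN$. Then $N/C\le\cI\le CN$,
\[
\sup_{t\in\R}\Big|\PP_{\beta,h}\big(\sqrt{\cI}\,(\hat\theta-\theta)\le t\big)-\PP\big(N(0,1)\le t\big)\Big|\le\frac C{\sqrt N},
\]
and $|\cI-\nabla G(x)^{\top}\chi\nabla G(x)|\le\omega(\delta)N$.
\item Suppose that $N\to\infty$, $\delta\to0$, and $\min_{a\in\R}\|\nabla T(x)-a\one\|_2^2\ge cN$. Then the joint ML estimate $\hat\vartheta$ of $\vartheta=(\beta,h)$ exists with probability tending to one, and
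\[
\Sigma^{1/2}(\hat\vartheta-\vartheta)\xrightarrow{D}N(0,\mathrm{Id}_2),\qquad \Sigma=[\nabla T(x),\one]^\top\chi\,[\nabla T(x),\one].
\]
\end{enumerate}
\end{thm}

The order $N^{-1/2}$ is optimal for $\hat h$. The reason is that $\hat h$ is a function of the integer $S$, which has variance $O(N)$ and hence an atom of mass at least of order $N^{-1/2}$. Part (2) has no counterpart in the Curie--Weiss model, where $\nabla T(x)$ is constant.

\subsection{Regular Hypergraphs}
Call a sequence $T=T_N$ \emph{asymptotically regular} if $T_B\ge0$ for $|B|=p$, the terms of lower degree have norm $\|\cdot\|$ tending to zero, and
\[
\max_i\Big|\sum_{B\ni i,\,|B|=p}T_B-p\Big|\to0,\qquad \Delta(T)\to0.
\]
The Curie--Weiss model is an example. So is $T=(p/d)\sum_{B\in E}\sigma_B$ for any $d$-regular $p$-uniform hypergraph $E$ with codegrees $o(d)$. This includes finite-range interactions on tori as the range grows. Erd\H os--R\'enyi hypergraphs of mean degree $d\gg\log N$ qualify with high probability.

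\begin{thm}[Regular points]\label{thm:regular}
Let $p\ge3$, let $T$ be asymptotically regular, and let $(\beta,h)$ be $p$-regular. Suppose that $p$ is even, or $h>0$, or $m_*=0$. Then
\[
\sqrt N(\hat h-h)\xrightarrow{D}N\big(0,-H''(m_*)\big).
\]
If $m_*\neq0$, then also
\[
\sqrt N(\hat\beta-\beta)\xrightarrow{D}N\Big(0,-\frac{H''(m_*)}{p^2m_*^{2p-2}}\Big).
\]
\end{thm}

\begin{thm}[The remaining points]\label{thm:sharp}
Let $p\ge3$.
\begin{enumerate}
\item At a $p$-special point, $\sqrt N(\hat h-h)$ and $\sqrt N(\hat\beta-\beta)$ tend to zero in probability for every asymptotically regular $T$.
\item At a $p$-special point, let $T$ consist of $N/n$ disjoint Curie--Weiss models of size $n$, where $1\ll n\ll N$. Then $N^{1/2}n^{1/4}(\hat h-h)$ has a nondegenerate normal limit.
\item At a $p$-critical point, let $T$ consist of two disjoint Curie--Weiss models of size $N/2$. Then $\sqrt N(\hat h-h)$ does not converge to the Curie--Weiss limit.
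\end{enumerate}
\end{thm}

Thus, for even $p$, the Curie--Weiss limit theorem for $\hat h$ holds for all asymptotically regular $T$ if and only if $(\beta,h)$ is $p$-regular.

\subsection{Critical and Special Points}
We return to general sequences with $\|T\|\le1/c$ and $\Delta(T)\to0$. For $u\in\R$, let $\cH^u$ be the multilinear form of $\beta T+hS-N(\bar\sigma-u)^2$. The role of $H$ is played by
\[
\psi(u,\beta,h)=\lim_{N\to\infty}N^{-1}\max_z\Phi_{\cH^u}(z).
\]
The functions on the right are locally Lipschitz, uniformly in $N$. We pass to a subsequence along which the limit exists.

Call $(\beta,h)$ \emph{tame} if $\psi(\cdot,\beta,h)$ has finitely many maximizers $u_1,\dots,u_k$ and each $\cH^{u_a}$ is $(c,o(1))$-stable at some point. We will see that $\psi$ is then analytic near each $(u_a,\beta,h)$. Subscripts on $\psi$ denote derivatives, and $N^\pm(0,s^2)$ denotes the law of $\pm|N(0,s^2)|$.

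\begin{thm}[Critical and special points]\label{thm:singular}
Let $(\beta,h)$ be tame, and let $\theta\in\{\beta,h\}$. The sample is drawn at a sequence of points $(\beta_N,h_N)\to(\beta,h)$, and $\theta_N$ is the corresponding coordinate.
\begin{enumerate}
\item Suppose that $k\ge2$, that $\psi_{uu}<0$ and $\cI_a:=\psi_{\theta\theta}-\psi_{u\theta}^2/\psi_{uu}>0$ at each $u_a$, and that $\psi_\theta(u_1)<\dots<\psi_\theta(u_k)$. If $\bar\sigma\xrightarrow{D}\sum_ap_a\delta_{u_a}$ with all $p_a>0$, then
\[
\sqrt N(\hat\theta-\theta_N)\xrightarrow{D}\tfrac{p_1}2N^-(0,\cI_1^{-1})+\tfrac{p_k}2N^+(0,\cI_k^{-1})+\big(1-\tfrac{p_1+p_k}2\big)\delta_0.
\]
If $k=2$, every $p_1\in(0,1)$ arises from some sequence $(\beta,h_N)$.
\item Suppose that $k=1$. At $u_1$, suppose that $\psi_{uu}=0$, $\psi_{uuuu}<0$, $\psi_{u\theta}\ne0$ and $\psi_{u\beta}\psi_{uuh}\ne\psi_{uh}\psi_{uu\beta}$. Then there is a sequence $(\beta_N,h_N)\to(\beta,h)$ along which
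\[
\PP\big(N^{3/4}(\hat\theta-\theta_N)\le t\big)\to F_0\Big(\int y\,dF_t(y)\Big),\qquad
dF_t(y)\propto\exp\Big(\frac{\psi_{uuuu}}{24}y^4+t|\psi_{u\theta}|y\Big)dy.
\]
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:tame}
Let $p\ge3$ and $h>0$. Let $T$ be asymptotically regular with a spectral gap, that is, $\sum_{|B|=p}T_B\sum_{i,j\in B}(z_i-z_j)^2\ge c\|z-\bar z\one\|_2^2$ for all $z$. If $(\beta,h)$ is $p$-critical, or if it is $p$-special and $\Delta(T)=O(1/N)$, then it is tame. The $u_a$ are the maximizers of $H$, and $\psi=\max_m\{H(m)-(m-u)^2\}$ near each $(u_a,\beta,h)$.
\end{prop}

For this $\psi$ one finds at critical points that $\cI_a=-1/H''(u_a)$ for $\theta=h$, and $\cI_a=-p^2u_a^{2p-2}/H''(u_a)$ for $\theta=\beta$. At special points, $\psi_{uuuu}=H^{(4)}(m_*)$, $\psi_{uh}=1$, $\psi_{u\beta}=pm_*^{p-1}$, $\psi_{uuh}=0$ and $\psi_{uu\beta}=p(p-1)m_*^{p-2}$. So the laws in Theorem \ref{thm:singular} take the form found in \cite{MSB}.

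\begin{remark}
Three cases are not settled here. We do not treat $\hat\beta$ when $m_*=0$, where it is inconsistent in the Curie--Weiss model. At special points of sparse regular hypergraphs we prove only Theorem \ref{thm:sharp}(1). For odd $p$ and $h\le0$ with $m_*\ne0$, stability has to be checked for the given hypergraph. It can fail there: at $h=0$, reversing the spins in two parts of a $p$-partite hypergraph preserves the energy.
\end{remark}

\section{Proofs of the Main Results}\label{sec:proofs}

Constants $C,c',r$ depend only on $p$ and $c$ unless stated otherwise. In this section and in Appendix \ref{app:mf}, $o(1)$ is a quantity that tends to zero with $\delta$, uniformly in $N$. The following theorem is the core of the paper. It is proved in Appendix \ref{app:zero}.

\begin{thm}[Zero-freeness]\label{thm:zero}
There is $\delta_*=\delta_*(p,c)>0$ such that, if $\cH$ is $(c,\delta_*)$-stable at some point, then $Z(\cH+g)\ne0$ for every complex multilinear polynomial $g$ of degree at most $p$ with $\|g\|\le\delta_*$.
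\end{thm}

We also need the mean-field approximation, proved in Appendix \ref{app:mf}.

\begin{lem}\label{lem:mf}
Let $\cH$ be real with $\|\cH\|\le1/c$ and $\Delta(\cH)\le\delta$, and put $X_i=\tanh\partial_i\cH(\sigma)$. Under the Gibbs measure, $\E\sigma_B=\E X_B+O(\delta)$ for $|B|\le p$, and
\[
\max\Phi\le\log Z(\cH)=\E\,\Phi(X)+o(N)\le\max\Phi+o(N).
\]
\end{lem}

The link with estimation is the same as in \cite{MSB}. Put $K(u)=\log\E_{\beta,h}e^{uG}$. Since $K'$ is strictly increasing, the likelihood equation gives
\begin{equation}\label{inv}
\{\hat\theta\le\theta+u\}=\{G\le K'(u)\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{lem}\label{lem:open}
Let $\cH$ be $(c,\delta)$-stable at $x$. If $\alpha=\|x'-x\|_\infty+\|\cH'-\cH\|$ is small enough in terms of $p$ and $c$, then $\cH'$ satisfies {\rm(S1)} at $x'$ with constant $c/2$.
\end{lem}

\begin{proof}
Let $f(y)$ be the part of $\cH(x+y)$ of degree at least two, and let $J(a,y)=I(a+y)-I(a)-I'(a)y$. Then (S1) reads $f(y)-\sum_iJ(x_i,y_i)\le-c\|y\|_2^2$. Define $f'$ in the same way from $\cH'$ and $x'$. If $x'+y$ lies in the cube, then so does $x+\tilde y$, where $\tilde y=(1-\alpha/c)y$. We have $|f'(y)-f(\tilde y)|\le C\alpha\|y\|_2^2$. Also, $J(a,y)/y^2$ is uniformly continuous on $\{|a|\le1-c/2,\ |a+y|\le1\}$. Apply (S1) to $\tilde y$.
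\end{proof}

\begin{lem}\label{lem:cgf}
Let $\cH$ be $(c,\delta)$-stable at $x$ with $\delta\le\delta_*$. Let $G$ be real without constant term, with $\|G\|\le1/c$ and $\Delta(G)\le\delta$. Then $K(u)=\log\{Z(\cH+uG)/Z(\cH)\}$ is holomorphic and bounded by $CN$ on a disc $|u|<r$. Moreover,
\[
K'(0)=G(x)+o(N),\qquad K''(0)=\nabla G(x)^\top\chi\nabla G(x)+o(N).
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:zero}, $K$ is holomorphic for $|u|<c\delta_*$. There $\re K\le CN$ and $K(0)=0$, so the Borel--Carath\'eodory inequality gives the bound on a smaller disc.

For small real $u$, put $\Phi_u=\Phi+uG$ and $z=x+u\chi\nabla G(x)$. By (S2), $\|z-x\|_\infty\le C|u|$. Taylor expansion gives $\|\nabla\Phi_u(z)\|_\infty\le C(u^2+\delta)$ and
\[
\Phi_u(z)=\Phi(x)+uG(x)+\tfrac{u^2}2\nabla G(x)^\top\chi\nabla G(x)+O\big(N(|u|^3+\delta)\big).
\]
By Lemma \ref{lem:open}, $0\le\max\Phi_u-\Phi_u(z)\le\|\nabla\Phi_u(z)\|_2^2/2c$. So Lemma \ref{lem:mf} gives
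\[
K(u)=uG(x)+\tfrac{u^2}2\nabla G(x)^\top\chi\nabla G(x)+O(N|u|^3)+o(N).
\]
Compare this, at $u$ and at $-u$, with the Taylor expansion of $K$, whose remainder is $O(N|u|^3)$. Let $\delta\to0$ and then $u\to0$.
\end{proof}

The eigenvalues of $\chi$ lie in $[1/C,C]$. So in part (1), Lemma \ref{lem:cgf} gives the claims on $\cI=K''(0)$ once $\delta_1$ is small. Near the origin $|K'''|\le CN$. Hence, for $|t|\le c'\sqrt N$, the logarithm of the characteristic function of $(G-\E G)/\sqrt\cI$ is $-t^2/2+O(|t|^3/\sqrt N)$, and the error is at most $t^2/4$. By Esseen's inequality, this variable is within $C/\sqrt N$ of $N(0,1)$ in Kolmogorov distance. For the same $t$,
\[
K'(t/\sqrt\cI)=\E G+\sqrt\cI\,\big(t+O(t^2/\sqrt N)\big).
\]
Now \eqref{inv} proves the bound for $|t|\le c'\sqrt N$, and monotonicity extends it to all $t$.

For part (2), apply Lemma \ref{lem:cgf} to linear combinations of $T$ and $S$. Let $W=N^{-1/2}\{(T,S)-\E(T,S)\}$. Uniformly for $u$ in compact subsets of $\R^2$,
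\[
\log\E e^{u\cdot W}=u^\top\Sigma u/2N+o(1).
\]
The eigenvalues of $\Sigma/N$ are bounded above and below. So $(\Sigma/N)^{-1/2}W$ is asymptotically standard normal. The log-likelihood ratio of $\vartheta+u/\sqrt N$ to $\vartheta$ is $u\cdot W-\log\E e^{u\cdot W}$, which is concave in $u$. Therefore $\sqrt N(\hat\vartheta-\vartheta)=(\Sigma/N)^{-1}W+o_P(1)$. \qed

\subsection{Proof of Theorem \ref{thm:regular}}\label{sec:pfregular}
For even $p$ we may reverse all spins, so assume $h\ge0$. On $[-1,1]^p$ define
\[
H^{\rm e}(z)=\beta z_1\cdots z_p+\frac1p\sum_{j=1}^p\big(hz_j-I(z_j)\big).
\]
For $|B|=p$, write $z|_B$ for the restriction of $z$ to $B$. Asymptotic regularity gives
\begin{equation}\label{edge1}
\Phi(z)=\sum_{|B|=p}T_BH^{\rm e}(z|_B)+o(N).
\end{equation}
Let $m\in(-1,1)$ satisfy $H'(m)=0$, and put $x=m\one$. Then $\|\nabla\Phi(x)\|_\infty\to0$. Since $I(m+y)-I(m)-I'(m)y\le Cy^2$, we also have
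\begin{equation}\label{edge2}
\Phi(z)-\Phi(x)-\nabla\Phi(x)\cdot(z-x)=\sum_{|B|=p}T_B\big(H^{\rm e}(z|_B)-H(m)\big)+o(1)\|z-x\|_2^2.
\end{equation}

By the inequality of arithmetic and geometric means, $H^{\rm e}(z)\le p^{-1}\sum_jH(|z_j|)$. The inequality is strict if $h>0$ and some $z_j<0$, or if $\beta>0$ and the $|z_j|$ are not all equal. If $h=0$, our assumptions force $m_*=0$. So in all cases $m_*\ge0$, and $m_*\one$ is the only maximizer of $H^{\rm e}$. The Hessian of $pH^{\rm e}$ at a point $m\one$ has the eigenvalue $H''(m)$ in the direction $\one$. On $\one^\perp$ it has the eigenvalue
\begin{equation}\label{transverse}
-\beta pm^{p-2}-(1-m^2)^{-1},
\end{equation}
which is negative for $m\ge0$. By compactness, $H^{\rm e}(z)\le H(m_*)-c'\|z-m_*\one\|_2^2$. Now \eqref{edge2} gives (S1) at $x=m_*\one$. Next, uniformly in $i$,
\[
(1-m_*^2)\sum_j|\partial_{ij}\cH(x)|\to(1-m_*^2)\beta p(p-1)m_*^{p-2}=1+(1-m_*^2)H''(m_*)<1,
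\]
so (S2) holds by Remark \ref{rem:S2}. Finally, $\nabla^2\Phi(x)\one=H''(m_*)\one+o(1)$ and $\nabla T(x)=pm_*^{p-1}\one+o(1)$ in the supremum norm. By (S2), $\chi\one=-\one/H''(m_*)+o(1)$. Theorem \ref{thm:stable} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
(1) The special points are listed in \cite[Section 2.1]{MSB}. Up to spin reversal for even $p$, they have $h>0$ and $m=m_*>0$. So $m\one$ is again the only maximizer of $H^{\rm e}$.

Take any $(\beta_N,h_N)\to(\beta,h)$. Lemma \ref{lem:mf} and \eqref{edge1} give $\sum_i\E(X_i-m)^2=o(N)$. Put $Y=\sum_i(\sigma_i-X_i)$ and $D=1-m^2$. For a function $G$ on the cube, let $\partial_iG$ be half the difference of its values at $\sigma_i=\pm1$. Then $\E[(\sigma_i-X_i)G]=\E[(1-X_i^2)\partial_iG]$. Moreover,
\[
\partial_iX_j=(1-X_j^2)\partial_{ij}\cH+O\big((\partial_{ij}\cH)^2\big).
\]
Using these facts and $\E\sigma_B=\E X_B+o(1)$, we obtain
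\[
\frac{\Cov(S,Y)}N\to D,\qquad\frac{\Cov(T,Y)}N\to Dpm^{p-1},\qquad
\frac{\E Y^2}N\to D\big(1-D\beta p(p-1)m^{p-2}\big).
\]
The last limit is $-D^2H''(m)=0$. By Cauchy--Schwarz, $\Var(G)/N\to\infty$ for $G\in\{S,T\}$, along every such sequence. For $u=t/\sqrt N$ with $t>0$, Chernoff's bound now gives
\[
\PP(\hat\theta>\theta+u)\le e^{K(u)-uK'(u)}=\exp\Big(-\int_0^usK''(s)\,ds\Big)\to0.
\]
The lower tail is handled in the same way.

(2) In the Curie--Weiss model of size $n$, the moment generating function of $n^{1/4}(\bar\sigma-m_*)$ converges on $\R$ to that of a nondegenerate law \cite[Appendix A.2]{MSB}. Let $s^2$ be the variance of this law. For $N/n\to\infty$ independent copies, the log-moment generating function of $(S-\E S)/(N^{1/2}n^{1/4})$ therefore tends to $s^2t^2/2$. By convexity its derivative converges too. Then \eqref{inv} gives the limit $N(0,s^{-2})$.

(3) Let $m_1$ be the smallest maximizer of $H$. We use the following facts about the Curie--Weiss model of size $n$ from \cite[Section 3]{MSB}. The variable $\bar\sigma$ concentrates on the maximizers of $H$, and it is near $m_1$ with limiting probability $p_1\in(0,1)$. On that event, $\sqrt n(\bar\sigma-m_1)$ tends to $N(0,-1/H''(m_1))$. For $t<0$, $\sqrt n(\E_{\beta,h+t/\sqrt n}\bar\sigma-m_1)\to-t/H''(m_1)$.

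By \eqref{inv}, the Curie--Weiss limit of $\PP(\sqrt N(\hat h-h)\le t)$ for $t<0$ is $p_1\PP(N(0,-H''(m_1))\le t)$. With two copies, both must be near $m_1$, and $p_1$ is replaced by $p_1^2$. \qed

\subsection{Proofs of Theorem \ref{thm:singular} and Proposition \ref{prop:tame}}\label{sec:pfsingular}
Put $\Psi_N(u,\beta,h)=N^{-1}\log Z(\cH^u)$. Then
\[
Z(\beta T+hS)=\sqrt{N/\pi}\int_\R e^{N\Psi_N(u,\beta,h)}\,du.
\]
The integrand is proportional to the density of $U=\bar\sigma+N(0,1/2N)$, with independent noise. By Lemma \ref{lem:mf}, $\Psi_N\to\psi$ locally uniformly. Hence, for parameters tending to $(\beta,h)$, the integral outside fixed small neighbourhoods of the $u_a$ is an exponentially small fraction of the whole.

By Theorem \ref{thm:zero} and the Borel--Carath\'eodory inequality, $\Psi_N$ is holomorphic and uniformly bounded on a fixed complex neighbourhood of each $(u_a,\beta,h)$. By Vitali's theorem, $\psi$ is analytic there and all derivatives of $\Psi_N$ converge to those of $\psi$.

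(1) Let $\phi_a(\theta)$ be the maximum of $\Psi_N$ over $u$ near $u_a$. Near the limiting parameter, it is smooth with bounded derivatives, and $\phi_a'(\theta_N)\to\psi_\theta(u_a)$, $\phi_a''(\theta_N)\to\cI_a$. By Laplace's method, the contribution of $u_a$ to the partition function is $(\sqrt{2/|\psi_{uu}(u_a)|}+o(1))e^{N\phi_a}$.

Evaluate this at $\theta_N+t/\sqrt N$. It follows that, given that $U$ is near $u_a$, the moment generating function of $(G-N\phi_a'(\theta_N))/\sqrt N$ tends to $e^{\cI_at^2/2}$. It also follows that for $t<0$ the phases $a>1$ have probability at most $e^{-c_t\sqrt N}$ under $\theta_N+t/\sqrt N$, for some $c_t>0$. Thus
\[
K'(t/\sqrt N)=N\phi_1'(\theta_N)+t\,\cI_1\sqrt N+o(\sqrt N).
\]
By \eqref{inv}, $\PP(\sqrt N(\hat\theta-\theta_N)\le t)\to p_1\PP(N(0,\cI_1^{-1})\le t)$. The case $t>0$ is symmetric, and the remaining mass is at zero.

For the last claim, note that $\psi_h(u_a)=u_a$. So one phase dominates at the field $h-\eps$ and the other at $h+\eps$, for every small fixed $\eps$. The weights are continuous in the field, and the intermediate value theorem gives $h_N$.

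(2) The map $(u,\beta,h)\mapsto(\psi_u,\psi_{uu},\psi_{uuu})$ vanishes at the given point and has a nonsingular Jacobian there. So the corresponding map for $\Psi_N$ has zeros $(u_N,\beta_N,h_N)\to(u_1,\beta,h)$. Substitute $u=u_N+yN^{-1/4}$ and $\theta=\theta_N+tN^{-3/4}$. Then
\[
N\Psi_N(u,\theta)-N\Psi_N(u_N,\theta_N)-tN^{1/4}\partial_\theta\Psi_N(u_N,\theta_N)\to\frac{\psi_{uuuu}}{24}y^4+t\psi_{u\theta}y.
\]
For $u$ near $u_1$, the left side is at most $-c''y^4+C_t(1+|y|)$ for some $c''>0$. By dominated convergence, the moment generating function of $(G-N\partial_\theta\Psi_N(u_N,\theta_N))/N^{3/4}$ converges to that of $|\psi_{u\theta}|Y$, where $Y\sim F_0$. Now apply \eqref{inv}. \qed

\begin{proof}[Proof of Proposition \ref{prop:tame}]
Since $h>0$, the maximizers of $H^{\rm e}$ are the points $m\one$, where $m>0$ maximizes $H$. By symmetry, \eqref{transverse} and compactness,
\[
H^{\rm e}(z)\le\max H-c'\sum_{i,j}(z_i-z_j)^2.
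\]
By \eqref{edge1} and the gap, near-maximizers of $\Phi$ are within $o(\sqrt N)$ of these constant vectors. This identifies the $u_a$.

By \eqref{edge2}, the remainder in (S1) for $\cH^m$ at $m\one$ is at most
\[
-c'\|z-\bar z\one\|_2^2-N(\bar z-m)^2+o(1)\|z-m\one\|_2^2,
\]
which proves (S1). At a special point, (S2) follows from Remark \ref{rem:S2}. At a critical point $H''(m)<0$ \cite{CMP}, so $\beta T+hS$ satisfies (S2) as in Section \ref{sec:pfregular}, with negative definite Hessian. The penalty adds $-2\one\one^\top/N$ to the Hessian, up to $O(1/N)$ on the diagonal. The Sherman--Morrison formula then gives (S2) for $\cH^m$.

For nearby $(u,\beta,h)$, let $m'$ maximize $H(m')-(m'-u)^2$. Then $m'\one$ is close to $m\one$, and the gradient of $\Phi_{\cH^u}$ there is $o(1)$. By Lemma \ref{lem:open}, it maximizes $\Phi_{\cH^u}$ up to $o(N)$. This gives the formula for $\psi$.
\end{proof}

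\section{Constructing Confidence Intervals}\label{sec:ci}

Let $z_\alpha$ be the $(1-\alpha/2)$-quantile of $N(0,1)$, and assume the hypotheses of Theorem \ref{thm:stable}(1). The bound on $K'''$ gives $\cI(\hat\theta)/\cI(\theta)=1+O(|\hat\theta-\theta|)$ when $\hat\theta$ is near $\theta$. So the interval $\hat\theta\pm z_\alpha\cI(\hat\theta)^{-1/2}$ has coverage probability $1-\alpha+O(N^{-1/2})$.

In the setting of Theorem \ref{thm:regular}, Lemma \ref{lem:cgf} gives $\bar\sigma\to m_*$ in probability. Hence the intervals
\[
\hat h\pm z_\alpha\sqrt{-H''(\bar\sigma)/N},\qquad \hat\beta\pm\frac{z_\alpha}{p|\bar\sigma|^{p-1}}\sqrt{-H''(\bar\sigma)/N}
\]
of \cite{MSB} remain asymptotically valid on every asymptotically regular hypergraph. For the second we need $m_*\ne0$, and $H''$ is evaluated at $\hat\beta$.

\appendix

\section{Mean-Field Estimates}\label{app:mf}

Fix $x\in[-1+c,1-c]^N$. Let $\pi$ be the product law with $\E_\pi\sigma=x$, and put
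\[
\eta=\sigma-x,\qquad D_j=1-x_j^2,\qquad\Lambda_j(b)=\log\E_\pi e^{b\eta_j}\ge0.
\]
Let $I_j(y)=I(x_j+y)-I(x_j)-I'(x_j)y$. This is the relative entropy, with respect to $\pi_j$, of the law under which $\eta_j$ has mean $y$. A polynomial $u=\sum_\alpha u_\alpha\eta^\alpha$ of degree at most $2p$ is \emph{spread} if
\[
\sum_\alpha|u_\alpha|\le C,\qquad\max_k\sum_{\alpha:\,\alpha_k>0}|u_\alpha|\le C\delta.
\]
The pairs of monomials of $u$ that share a variable then have total weight $O(\delta)$.

\begin{lem}\label{lem:center}
Suppose that under $\nu$ the law of $\eta_j$ given the other spins is proportional to $e^{b_j\eta_j}\pi_j$, where each $b_j$ is real, spread and free of $\eta_j$. Put $X_j=\Lambda_j'(b_j)$.
\begin{enumerate}
\item[(a)] $\E_\nu\eta_B=\E_\nu X_B+O(\delta)$ for $|B|\le p$. If $u$ is real, multilinear and spread, then $\E_\nu(u(\eta)-u(X))^2=O(\delta)$.
\item[(b)] For every $W\subseteq[N]$,
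\[
\KL(\nu\|\pi)-\KL(\nu_{W^c}\|\pi_{W^c})=\sum_{j\in W}\E_\nu I_j(X_j)+o(1)|W|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The variable $X_j$ is the conditional mean of $\eta_j$. So $\E_\nu[(\eta_j-X_j)Y]=O(\delta)$ whenever reversing spin $j$ changes $Y$ by $O(\delta)$. Reversing spin $j$ changes each $X_k$ by $O(\delta)$. Write $\eta_B-X_B$ as a telescoping sum of terms, each with one factor $\eta_j-X_j$, $j\in B$. This gives the first claim. It also gives $\E_\nu(\eta_B-X_B)(\eta_{B'}-X_{B'})=O(\delta)$ for disjoint $B,B'$. The intersecting pairs have weight $O(\delta)$.

(b) Give the sites of $W$ independent uniform times in $[0,1]$. Reveal $\eta_{W^c}$ first and then the spins of $W$ in order of time. Let $\mathcal F_j$ be generated by the times and by the spins revealed before $j$. By the chain rule, the left side equals $\sum_{j\in W}\E I_j(\E[X_j|\mathcal F_j])$.

Given that $j$ has time $t$, estimate $b_j$ by keeping the monomials whose variables have all been revealed, each divided by the probability of that event. For fixed $\eta$ this estimate is unbiased. Its variance is $O(\delta t^{-2p})$, since only monomials sharing a variable are correlated. As $\Lambda_j'$ is bounded and Lipschitz,
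\[
\E\big(X_j-\E[X_j|\mathcal F_j]\big)^2\le C\int_0^1\min(1,\delta t^{-2p})\,dt=o(1).
\]
Finally, $b_j$ is bounded, so $I_j$ is Lipschitz on the range of $X_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mf}]
Apply Lemma \ref{lem:center} with $x=0$, $W=[N]$ and $\nu$ the Gibbs measure, for which $\log Z=\E_\nu\cH-\KL(\nu\|\pi)$. The lower bound is the Gibbs variational inequality for product measures.
\end{proof}

Now let $\cH$ be $(c,\delta)$-stable at $x$. Let $f(\eta)=\sum_Bf_B\eta_B$ be the part of $\cH(x+\eta)$ of degree at least two. Put $D=\operatorname{diag}(D_j)$ and $Q=\nabla^2f(0)$. Let $A_{ij}=\sum_{B\ni i,j}|f_B|$ for $i\ne j$, and $A_{ii}=0$. Then $A$ has bounded row sums and entries $O(\delta)$. Conditions (S1) and (S2) become
\begin{equation}\label{hyp}
f(y)-\sum_jI_j(y_j)\le-c\|y\|_2^2,\qquad\|((D^{-1}-Q)_V)^{-1}\|_\infty\le1/c\quad\text{for all }V.
\end{equation}
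These properties are inherited when some variables of $f$ are set to zero. The next lemma says that, in the absence of large fields, every single site is close to $x$.

\begin{lem}\label{lem:peierls}
Assume \eqref{hyp}. Let $\eps$ be small enough in terms of $p,c$, and let $\delta$ be small enough in terms of $p,c,\eps$. If $\|w\|_\infty\le\eps$ and $\mu\propto e^{f(\eta)+w\cdot\eta}\pi$, then $a_i=\partial_if(\eta)$ satisfies $\E_\mu a_i^2\le C\eps$ for every $i$.
\end{lem}

\begin{proof}
Let $\gamma>0$ be a small constant and put $R_U=\gamma\sum_{i\in U}a_i^2$. We show that $\log\E_\mu e^{R_U}\le\eps|U|$ for all $U$; the lemma is the case $U=\{i\}$. Suppose not, and let $U$ maximize $\log\E_\mu e^{R_U}-\eps|U|$. Let $\nu\propto e^{R_U}\mu$, and write $\E=\E_\nu$ and $M=\E\sum_{i\in U}a_i^2$. Since $\KL(\nu\|\mu)\ge0$,
\begin{equation}\label{Mlower}
\gamma M\ge\log\E_\mu e^{R_U}>\eps|U|.
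\end{equation}

\emph{Step 1: A pointwise bound.} Lemma \ref{lem:center} applies to $\nu$ with
\[
b_j=w_j+a_j+\gamma\sum_{i\in U}(\partial_ja_i)\big(a_i|_{\sigma_j=1}+a_i|_{\sigma_j=-1}\big).
\]
Absolute values, squares and inequalities of vectors are understood coordinatewise. We write $\err$ for any nonnegative random vector with $\max_j\E\err_j^2\le C\eps^2$. Then
\begin{equation}\label{ba}
|b-a|\le C\eps+C\gamma A(\one_U|a|).
\end{equation}
Lemma \ref{lem:center}(a) gives $|a-\nabla f(X)|\le\err$, and so $|a|\le CA|X|+\err$. Also, $D^{-1}X=b+O(X^2)$ and $\nabla f(X)=QX+O(AX^2)$. Therefore
\[
|(D^{-1}-Q)X|\le C(\mathrm{Id}+A)X^2+C\gamma A^2|X|+\err.
\]
For small $\gamma$, \eqref{hyp} and a Neumann series give $|X|\le\Gamma_0X^2+\err$. Here $\Gamma_0$ is a deterministic nonnegative matrix with bounded row and column sums.

By \eqref{ba}, we also have $|X|\le C(\mathrm{Id}+A)|a|+C\eps$. This implies both $|X|\le C(\mathrm{Id}+A)A|X|+\err$ and $X^2\le C(\mathrm{Id}+A)a^2+\err$. Combining the three bounds,
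\[
|X|\le\Gamma a^2+\err,\qquad\Gamma=C(\mathrm{Id}+A)A\,\Gamma_0(\mathrm{Id}+A).
\]
The matrix $\Gamma$ has bounded row and column sums and entries $O(\delta)$.

\emph{Step 2: The sites outside $U$.} By maximality, $\E e^{R_{U'}}\le e^{\eps|U'|}$ for every $U'\subseteq U^c$. Fix $i$, and include each $j\notin U$ in $U'$ independently with probability $\Gamma_{ij}/\eps$. Averaging gives $\E\prod_{j\notin U}(1+\gamma\Gamma_{ij}a_j^2/\eps)\le C$. Each factor is at most $2$, so
\[
\E\exp\Big(\frac\gamma{2\eps}\sum_{j\notin U}\Gamma_{ij}a_j^2\Big)\le C.
\]
Hence $|X|\le\Gamma(\one_Ua^2)+\err$, where the constant in $\err$ now depends on $\gamma$.

For a small constant $\tau$, let $W=U\cup\{j:(\Gamma\one_U)_j>\tau\}$. Then $|W|\le C|U|/\tau$. For $j\notin W$ we have $X_j^2\le C\tau(\Gamma(\one_Ua^2))_j+2\err_j^2$. Thus
\begin{equation}\label{outside}
\E\sum_{j\notin W}(A\one_W)_jX_j^2\le C\tau M+C\eps^2|W|.
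\end{equation}

\emph{Step 3: Removing $W$.} Write $y^W$ for the vector $y$ with its coordinates outside $W$ set to zero. Since $f$ is multilinear, Jensen's inequality gives
\[
\E_\pi e^{f(\eta)+w\cdot\eta}\ge\E_\pi e^{f(\eta^{W^c})+w\cdot\eta^{W^c}}.
\]
Bound the logarithm of the right side from below by the Gibbs variational inequality with $\nu_{W^c}$. Then Lemma \ref{lem:center} gives
\[
0<\log\E_\mu e^{R_U}\le\E\Big[f(X)-f(X^{W^c})+w\cdot X^W-\sum_{j\in W}I_j(X_j)\Big]+\gamma M+\eps^2|W|.
\]
We have $w\cdot X^W\le\frac c4\|X^W\|_2^2+C\eps^2|W|$. Moreover,
\[
f(X)-f(X^{W^c})-f(X^W)\le C\sum_{i\in W,\,j\notin W}A_{ij}|X_i||X_j|\le\frac c4\|X^W\|_2^2+C\sum_{j\notin W}(A\one_W)_jX_j^2.
\]
With \eqref{hyp} and \eqref{outside}, this yields
\[
\tfrac c2\,\E\|X^W\|_2^2\le(\gamma+C\tau)M+C\eps^2|W|.
\]
On the other hand, \eqref{ba} and $|b|\le C|X|$ give $M\le C_1\E\|X^U\|_2^2+C\eps^2|U|$ for small $\gamma$, with $C_1$ independent of $\gamma$. Fix $\gamma$ and then $\tau$ so that $\gamma+C\tau\le c/4C_1$. We get $M\le C\eps^2|U|$, which contradicts \eqref{Mlower} for small $\eps$.
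\end{proof}

\section{Proof of Theorem \ref{thm:zero}}\label{app:zero}

We keep the notation of Appendix \ref{app:mf} and write $\delta$ for $\delta_*$. Up to a nonzero factor, $Z(\cH+g)$ equals $\E_\pi e^{F(\eta)}$, where $F$ is multilinear without constant term and $\|F-f\|\le C\delta$.

We compare this complex model with a positive model whose spins are slightly larger. We maximize a penalized ratio of the two partition functions over subsystems, boundary values and fields. We then show that the maximum occurs at the full system with no field. The complex partition function cannot vanish at a maximum.

Fix $\rho\in(1,2)$ so close to $1$ that $y\mapsto f(\rho y)$ satisfies \eqref{hyp} with $c/2$ in place of $c$. This is possible because $\|f(\rho\,\cdot)-f\|\le C(\rho-1)$. Let $L=L(p,c)$ be a constant fixed in Step 6. Take $\eps$ small in terms of $p,c,L$, and put
\[
\lambda=\eps^{1/2},\qquad\eps_0=\eps^{5/4},\qquad\kappa=\eps^2.
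\]
Thus $\kappa\ll\lambda^3\ll\eps_0\ll\eps$. Finally, take $\delta$ smaller than each of the finitely many powers of $\eps$ that occur below, and small enough for Lemma \ref{lem:peierls} with $8\kappa$ in place of $\eps$. Implied constants may depend on $p,c,L$, but not on $\eps,\delta,N$.

For $V\subseteq[N]$, $s\in[-2,2]^{V^c}$, $v\in\mathbb C^V$ and $w\in\R^V$, define
\[
Z_V(s,v)=\E_\pi e^{F(\eta_V,s)+v\cdot\eta_V},\qquad\tilde Z_V(s,w)=\E_\pi e^{f(\xi_V,s)+w\cdot\xi_V},\qquad\xi=\rho\eta.
\]
Here $(\eta_V,s)$ is the vector equal to $\eta$ on $V$ and to $s$ elsewhere, and the dot product is bilinear. Consider
\[
\mathcal O=\log\frac{|Z_V(s,v)|}{\tilde Z_V(s,w)}-\frac{\|\re v-w\|_2^2}{2\kappa}-\eps\|v\|_1-L\eps\|s\|_1-\eps_0|V^c|.
\]
The first term is at most $C_N+2\|\re v-w\|_1$, so $\mathcal O\to-\infty$ as $(v,w)\to\infty$. It is finite at $V=\emptyset$. Hence $\mathcal O$ has a maximizer $(V,s,v,w)$, and $Z_V(s,v)\ne0$ there. It suffices to prove that $V=[N]$ and $v=0$.

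Let $\br\cdot$ be the normalized complex expectation defined by $Z_V(s,v)$, and let $\tilde\E$ be the expectation defined by $\tilde Z_V(s,w)$. Put $m_j=\br{\eta_j}$ and $y_j=\tilde\E\xi_j$.

\medskip
\emph{Step 1: Varying the fields.} Adding $i\pi$ to $v_j$ preserves $|Z_V|$, so $|\im v_j|\le\pi/2$. Stationarity in $w$ gives
\begin{equation}\label{statw}
\re v-w=\kappa y,\qquad\|y\|_\infty\le4.
\end{equation}
Comparing $v$ with $v+u$, for $u\in\mathbb C^V$, gives
\[
|\br{e^{u\cdot(\eta-y)}}|\le\exp\big(\|u\|_2^2/2\kappa+\eps\|u\|_1\big).
\]
Letting $u\to0$ along one coordinate, we get
\begin{equation}\label{my}
|m_j-y_j|\le\eps.
\end{equation}
If the linear form $u\cdot\eta$ is spread, then $\br{e^{zu\cdot(\eta-y)}}=O(1)$ for $|z|\le1/\eps$. By Cauchy's estimate and polarization, any two spread linear forms satisfy
\begin{equation}\label{linear}
\br{(u\cdot(\eta-y))\,(u'\cdot(\eta-y))}=O(\eps^2).
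\end{equation}

\medskip
\emph{Step 2: Pinning spins.} Let $q=\rho/(\rho-1)$. We claim that every function $G$ of the spins in a set $U\subseteq V$ satisfies
\begin{equation}\label{dom}
|\br G|\le e^{C\eps|U|}\|G\|_{L^q(\pi)}.
\end{equation}
Let $\tau$ be a value of $\eta_U$. Compare the maximizer with the point obtained by removing $U$ from $V$ and extending $s$ by $\tau$. With \eqref{statw}, this gives
\[
\frac{|e^{v_U\cdot\tau}Z_{V\setminus U}((s,\tau),v)|}{|Z_V(s,v)|}\le e^{C\eps|U|}\,\frac{e^{w_U\cdot\tau}\tilde Z_{V\setminus U}((s,\tau),w)}{\tilde Z_V(s,w)}.
\]
By H\"older's inequality, it remains to show that the last fraction has $L^\rho(\pi_U)$ norm at most $1$. By iteration it is enough to treat $U=\{j\}$. Put $\tilde b_j=w_j+\partial_jf(\xi_V,s)$. The numerator is $\E_\pi[Re^{\tau\tilde b_j}]$, where $R>0$ does not depend on spin $j$. By Minkowski's inequality, its norm is at most
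\[
\E_\pi\big[Re^{\Lambda_j(\rho\tilde b_j)/\rho}\big]\le\E_\pi\big[Re^{\Lambda_j(\rho\tilde b_j)}\big]=\tilde Z_V(s,w).
\]
This proves \eqref{dom}.

For a power series $G=\sum G_\alpha\eta^\alpha$ in $\eta_V$, let $[G]=\sum|G_\alpha|4^{|\alpha|}$. This norm is submultiplicative, and \eqref{dom} gives $|\br G|\le[G]$. Call a multilinear spread polynomial \emph{small} if its constant term is $O(\lambda)$. For a bounded number $n$ of small polynomials, we claim that
\begin{equation}\label{small}
|\br{u_1\cdots u_nG}|\le C\lambda^n[G].
\end{equation}
It suffices to take $G=\eta^\alpha$. The nonconstant part of $u_l$ is the mean of a random monomial with a bounded coefficient, which contains any given variable with probability $O(\delta)$. Replace it by the average of $k=\lceil1/\eps\rceil$ independent samples, independently for each $l$, and call the result $\hat u_l$.

With probability $1-O(k^2\delta)$, the sampled monomials of $\hat u_l$ have disjoint supports. They are then independent, centered and bounded under $\pi$. So the mean of $\|\hat u_l\|_{L^{nq}(\pi)}$ over the samples is $O(\lambda)$. Apply \eqref{dom} to $\hat u_1\cdots\hat u_n\eta^\alpha$, with $|U|\le npk+|\alpha|$. H\"older's inequality and averaging over the samples give \eqref{small}.

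\medskip
\emph{Step 3: The local fields are small.} For $j\in V$, let $b_j=v_j+\partial_jF(\eta_V,s)$. Write $b_j=b_j^0+u_j$, where $b_j^0$ is the constant term. Then $u_j$ is small. Since $\E_\pi\eta_j=0$,
\begin{equation}\label{cavity}
\br{\eta_je^{-\eta_jb_j}G}=0\qquad\text{whenever $G$ does not involve $\eta_j$.}
\end{equation}
Taking $G=1+z\eta_j$ in \eqref{dom}, with $|z|=\lambda$, shows that $m_j=O(\lambda)$.

Let $M_j$ be the larger of the two values of $|e^{-\eta_jb_j^0}|$. On the cube, $\eta_je^{-\eta_jb_j^0}$ is an affine function of $\eta_j$ with coefficients $O(M_j)$. Its constant term is $-D_je^{x_jb_j^0}\sinh b_j^0$. Also, $e^{-\eta_ju_j}=1+u_jG'$ with $[G']=O(1)$. So \eqref{cavity} with $G=1$, together with \eqref{small}, gives
\[
|\sinh b_j^0|\le C\lambda e^{|\re b_j^0|}.
\]
Since $|\im b_j^0|\le\pi/2+O(\delta)$, we conclude that $b_j^0=O(\lambda)$. Thus $b_j$ is small.

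Put $t_j=\eta_j(1-e^{-\eta_jb_j})$. By \eqref{cavity},
\[
\br{\eta_jG}=\br{t_jG}+O\big([G-G|_{\eta_j=0}]\big).
\]
The series $t_j$ is $b_j$ times a series of bounded norm. Setting $\eta_j=0$ changes small polynomials, and the $t_k$ with $k\ne j$, by $O(\delta)$ in norm. Therefore, for $B\subseteq V$ and small $u_1,\dots,u_n$, with $|B|+n$ bounded,
\begin{equation}\label{order}
\br{\eta_Bu_1\cdots u_n}=\br{t_Bu_1\cdots u_n}+O(\delta)=O(\lambda^{|B|+n}).
\end{equation}
On the cube $\eta_j^2=D_j-2x_j\eta_j$, and $m_j=\br{t_j}$. Expanding the exponentials and using \eqref{small} and \eqref{order},
\begin{equation}\label{second}
m_j=D_j\br{b_j}+O(\eps),\qquad\br{e^{-\eta_jb_j}}=1+O(\eps).
\end{equation}

\medskip
\emph{Step 4: The means are $O(\eps)$.} By \eqref{statw}, the constant term of $\tilde b_j$ is $\re b_j^0+O(\kappa)$. So $\tilde b_j$ is spread, and in particular bounded. Remove $j$ from $V$ and put $s_j=0$. This multiplies $Z_V$ by $\br{e^{-\eta_jb_j}}$. It multiplies $\tilde Z_V$ by $\tilde\E e^{-\Lambda_j(\rho\tilde b_j)}\le1-c'\tilde\E\tilde b_j^2$. The total penalty grows by at most $\eps_0$. Maximality gives
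\begin{equation}\label{remove}
\zeta:=\max_{j\in V}\tilde\E\tilde b_j^2\le C\eps_0+C\max_{j\in V}|\br{e^{-\eta_jb_j}}-1|.
\end{equation}
Hence $\zeta=O(\eps)$. By Lemma \ref{lem:center}(a) and $y_j=\rho\tilde\E\Lambda_j'(\rho\tilde b_j)$,
\begin{equation}\label{positive}
y_j=\rho^2D_j\tilde\E\tilde b_j+O(\zeta),\qquad\tilde\E\xi_B=O(\zeta+\delta)\quad(2\le|B|\le p).
\end{equation}

Now compare $\re\br{b_j}$ with $\tilde\E\tilde b_j$ term by term. The constant terms differ by $O(\kappa)$, and the linear terms differ by $O(\eps)$ because of \eqref{my}. The higher terms are $O(\eps)$ on both sides. So $\re m_j=D_j\tilde\E\tilde b_j+O(\eps)$. Together with \eqref{my} and \eqref{positive}, this gives $(\rho^2-1)\tilde\E\tilde b_j=O(\eps)$. Therefore
\begin{equation}\label{means}
m_j,\ y_j,\ \br{b_j}=O(\eps).
\end{equation}

\medskip
\emph{Step 5: Second-order terms are $O(\lambda^3)$.} Let $u,u'$ be small with $\br u,\br{u'}=O(\eps)$, and let $\ell,\ell'$ be their affine parts. By \eqref{order}, $\br\ell,\br{\ell'}=O(\eps)$ and $\br{uu'}=\br{\ell\ell'}+O(\lambda^3)$. By \eqref{my} and \eqref{linear}, $\br{\ell\ell'}=O(\eps^2)$. Thus
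\begin{equation}\label{third}
\br{uu'}=O(\lambda^3).
\end{equation}
Any bounded function $P$ of the spins $j,k\in V$ is multilinear on the cube. So \eqref{order} and \eqref{third} give $\br{Pb_jb_k}=O(\lambda^3)$, where $j=k$ is allowed.

By \eqref{small}, both $\br{\eta_jb_j}=\br{t_jb_j}$ and, for $j\neq k$, $\br{\eta_j\eta_k}=\br{t_jt_k}+O(\delta)$ are of this form up to $O(\lambda^3)$. So are the terms quadratic in $b_j$ in the expansions behind \eqref{second}. Consequently
\begin{equation}\label{improved}
\begin{gathered}
m_j=D_j\br{b_j}+O(\lambda^3),\qquad\br{e^{-\eta_jb_j}}=1+O(\lambda^3),\\
\br{\eta_B}=O(\lambda^3)\quad(2\le|B|\le p).
\end{gathered}
\end{equation}
Returning to \eqref{remove}, we find $\zeta=O(\eps_0)$.

\medskip
\emph{Step 6: $s=0$.} Suppose that $s_i\ne0$ for some $i\notin V$. The derivative of the first term of $\mathcal O$ in $s_i$ is
\[
\re\br{\partial_iF(\eta_V,s)}-\tilde\E\,\partial_if(\xi_V,s).
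\]
By \eqref{my}, \eqref{positive} and \eqref{improved}, its absolute value is at most $C_2\eps+O(\eps_0)$. Here $C_2$ bounds the sum of the absolute linear coefficients of $\partial_if(\cdot,s)$, and it depends only on $p$ and $c$. Take $L=C_2+1$. Then moving $s_i$ towards zero increases $\mathcal O$, a contradiction.

\medskip
\emph{Step 7: $v=0$.} Since $s=0$, equations \eqref{statw}, \eqref{positive} and \eqref{improved} give
\[
(D^{-1}-Q)_V\,m=v+O(\eps_0),\qquad(\rho^{-2}D^{-1}-Q)_V\,y=\re v+O(\eps_0)
\]
in the supremum norm. Let $\chi_1$ and $\chi_2$ be the inverses of these two matrices. By \eqref{hyp} for $f$ and for $f(\rho\,\cdot)$, both are positive definite and bounded in $\|\cdot\|_\infty$. Also $\chi_1\le\chi_2$ as quadratic forms.

The derivative of $\mathcal O$ along $tv$ vanishes at $t=1$. Using \eqref{statw}, this reads
\begin{align*}
\eps\|v\|_1&=\re(v\cdot m)-(\re v)\cdot y\\
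&=\re v\cdot(\chi_1-\chi_2)\re v-\im v\cdot\chi_1\im v+O(\eps_0)\|v\|_1\le C\eps_0\|v\|_1.
\end{align*}
Since $\eps_0\ll\eps$, we get $v=0$. By \eqref{statw}, $\|w\|_\infty\le4\kappa$.

\medskip
\emph{Step 8: $V=[N]$.} Suppose that $i\notin V$. Add $i$ to $V$, with $v_i=w_i=0$. The polynomial $b_i=\partial_iF(\eta_V,0)$ is small, and $\br{b_i}=O(\eps)$ by \eqref{order} and \eqref{means}. By \eqref{small} and \eqref{third}, $Z_V$ is multiplied by
\[
1+\tfrac12D_i\br{b_i^2}+O(\lambda^3)=1+O(\lambda^3).
\]
Let $\tilde\E'$ be the expectation in the positive model on $V\cup\{i\}$. Lemma \ref{lem:peierls}, applied to $f(\rho\,\cdot)$ on $V\cup\{i\}$ with the field $\rho w$, gives
\[
\frac{\tilde Z_V}{\tilde Z_{V\cup\{i\}}}=\tilde\E'e^{-\Lambda_i(\rho\tilde b_i)}\ge1-C\,\tilde\E'\tilde b_i^2\ge1-C\kappa.
\]
The penalty decreases by $\eps_0$. So $\mathcal O$ increases by at least $\eps_0-O(\lambda^3)>0$, a contradiction.

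Hence $V=[N]$ and $v=0$, and $\E_\pi e^{F}\ne0$. \qed

\end{document}
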